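# Solvable extensions of a Galois group over a single number field

Claude

*Autonomous unpublished manuscript*

Let $k$ be a number field. Shafarevich [18] proved that every finite solvable group is a Galois group over $k$. For an arbitrary finite group $G$, the known results let the ground field vary with $G$. An embedding of $G$ into a symmetric group produces one number field over which $G$ is a Galois group. By deforming rational curves on a versal quotient ${\rm GL}_n/G$, Colliot-Thélène [2, §2] produced finitely many such fields with coprime degrees. Harpaz and Wittenberg [10] obtained a version with local conditions.

In this paper I show that the field need only depend on the quotient of $G$ by its largest solvable normal subgroup. This follows from a theorem on embedding problems: one finite extension of the ground field makes all those with solvable kernel solvable at once.

Let us fix the terminology. Let $L/k$ be a finite Galois extension with group $H$. An *embedding problem* over $L/k$ is a surjection of finite groups $G\to H$. A *proper solution* is a Galois extension $K/k$ containing $L$, with an isomorphism ${\rm Gal}(K/k)\simeq G$ under which restriction to $L$ becomes the given surjection.

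**Theorem 1.** *Let $L/k$ be a finite Galois extension of number fields, with group $H$. There exists an extension $k'/k$ of degree at most $20|H|^2$, linearly disjoint from $L$, such that every embedding problem over $Lk'/k'$ with solvable kernel has a proper solution.*

The problems are not assumed to be split, and nothing is assumed on the order of the kernel. Some extension of $k$ is needed: ${\bf Q}(\sqrt{-1})$ lies in no cyclic quartic field. For one given problem a suitable $k'$ is easy to find. The point is that $k'$ is chosen before $G$.

For a finite group $G$, write $\nu(G)$ for the product of the orders of its nonabelian composition factors, and $R(G)$ for its largest solvable normal subgroup.

**Theorem 2.** *For every integer $B$ there exists a number field over which every finite group $G$ with $\nu(G)\le B$ is a Galois group.*

The case $B=1$, with the field ${\bf Q}$, is Shafarevich's theorem. The next result allows unbounded multiplicities and gives control of the field. It is a uniform version of the result of [2] quoted above.

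**Theorem 3.** *Let $\mathcal S$ be a finite set of nonabelian finite simple groups. Let $\mathcal C$ be the class of finite groups $G$ such that $G/R(G)$ is a direct product of groups in $\mathcal S$, with arbitrary multiplicities.*

(i) *There exist number fields $k_1,\dots,k_s$, whose degrees have greatest common divisor $1$, such that every group in $\mathcal C$ is a Galois group over each $k_i$.*

(ii) *There exists a totally real number field over which every group in $\mathcal C$ is the Galois group of a totally real extension.*

These theorems do not solve the inverse Galois problem over ${\bf Q}$, and they give no regular realizations.

Here are the tools. As in [2], torsors under a finite group are viewed as points of a rationally connected variety, here a homogeneous space of ${\rm SL}_n$. I use Demeio's recent theorem on solvable descent [3] in the following form.

**(D)** *Let $Z$ be a homogeneous space of ${\rm SL}_n$ over a number field $k$, with finite solvable geometric stabilizer, and let $X$ be a smooth projective compactification of $Z$. Then $Z(k)$ is dense in the set of adelic points of $X$ orthogonal to ${\rm Br}(X)$.*

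All three theorems depend on this preprint. Earlier cases are due to Borovoi [1], for abelian stabilizers, and to Harpaz and Wittenberg [10], for supersolvable ones. Neukirch [15] proved a local-global principle for embedding problems whose solvable kernel has order prime to the number of roots of unity in $L$.

Statement (D) leaves a Brauer–Manin obstruction for each $G$. The work here is to remove these infinitely many obstructions together. Once $L/k$ is unramified, they turn out to be killed by $|H|$. One then needs a base change of degree divisible by $|H|$ which creates no new unramified Brauer class, for any $G$. For a single variety, such a base change was found by Liang [12], but it depends on the variety. Section 1 shows that linear disjointness from the maximal solvable extension of $L$ is enough for all $G$.

Theorem 2 is deduced in Section 2. Theorem 3 requires a different argument, with covers of the projective line over large fields, and is proved in the appendix.

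## 1. Proof of Theorem 1

Write $\Gamma_F$ for the absolute Galois group of a field $F$, and $\mu$ for the group of all roots of unity. Put $h=|H|$.

**(1)** Let $G\to H$ be a surjection of finite groups, with kernel $N$. Embed $G$ in ${\rm SL}_n$ over $k$, and put
$$Z=({\rm Spec}(L)\times_k{\rm SL}_n)/G .$$
Here $G$ acts through $H$ on the first factor and by right multiplication on the second. The variety $Z$ is a homogeneous space of ${\rm SL}_n$, and $Z_L=({\rm SL}_n/N)_L$. Let $z_0\in Z(L)$ be the class of the identity. Let $X$ be a smooth projective compactification of $Z$.

Let $F$ be a field containing $k$. The fibre of the quotient map at $z\in Z(F)$ is a $G$-torsor $P_z$ over $F$, with an isomorphism $P_z/N\simeq{\rm Spec}(L\otimes_kF)$. Every $G$-torsor $P$ with such an isomorphism arises in this way. Indeed, since $H^1(F,{\rm SL}_n)$ is trivial, there is a $G$-equivariant map $P\to{\rm SL}_n$, and the resulting map $P\to{\rm Spec}(L)\times_k{\rm SL}_n$ descends to a point of $Z(F)$. If $F$ is a local field, the class of $P_z$ is a locally constant function of $z$.

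The map ${\rm SL}_{n,\bar k}\to Z$ is a Galois covering with group $E=G\times_H\Gamma_k$. On ${\rm SL}_{n,\bar k}$ the units are constant, and the Picard and Brauer groups vanish. Moreover $\bar k^*/\mu$ is uniquely divisible. The Hochschild–Serre spectral sequence thus gives
$${\rm Br}(Z)=H^2(E,\mu).$$
Evaluation at a point of $Z(F)$ is pull-back along the associated homomorphism $\Gamma_F\to E$.

**(2)** We first turn (D) into a statement on proper solutions.

**Lemma.** *Assume that $N$ is solvable. Let $(z_v)\in\prod_vZ(k_v)$ be orthogonal to ${\rm Br}(X)$, and let $S$ be a finite set of places of $k$. There exists $z\in Z(k)$ such that $P_z$ is connected and $P_z\times_kk_v\simeq P_{z_v}$ for all $v\in S$. In particular, the embedding problem has a proper solution.*

*Proof.* Since $X$ is geometrically unirational, ${\rm Br}(X)$ is generated by ${\rm Br}(k)$ and finitely many classes. These classes vanish on $X(k_v)$ for almost all $v$. So we may change $z_v$ freely at the places outside some finite set, which we take to contain $S$.

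For each $g\in N$ choose a finite place $v_g$ outside this set and totally split in $L$, these places being distinct. By (1), we may take $z_{v_g}$ to correspond to the unramified $G$-torsor with Frobenius $g$. By (D), there is $z\in Z(k)$ close to $z_v$ at the places of $S$ and at the $v_g$.

Let $D\subset G$ be the image of a homomorphism $\Gamma_k\to G$ defining $P_z$. Since $L$ is a field, $G=ND$. By construction, $D\cap N$ meets every $G$-conjugacy class contained in $N$. As $D$ normalizes $D\cap N$, the group $N$ is the union of the $N$-conjugates of $D\cap N$. A finite group is not the union of the conjugates of a proper subgroup. Hence $N\subset D$ and $D=G$. ∎

**(3)** We now construct $k'$, without reference to $G$. There are three stages, each linearly disjoint from $L$. After each of the first two we rename the new ground field $k$, and its compositum with $L$ again $L$.

If $\sqrt{-1}\notin L$, adjoin $\sqrt{-1}$ to $k$.

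Next choose a finite place $v_0$ unramified in $L$. By weak approximation and Krasner's lemma, there is a monic polynomial of degree $2h$ over $k$ with the following properties:

- it is Eisenstein at $v_0$;
- it has no root at any real place;
- at each finite place $v$ ramified in $L$, it defines a product of copies of the completion $L_v$.

Adjoin a root. The extension is totally ramified at $v_0$, hence linearly disjoint from $L$. We have now arranged:

**(3.1)** *The field $k$ is totally imaginary, $L/k$ is unramified at all places, and $\sqrt{-1}\in L$.*

Let $\Omega$ be the maximal solvable extension of $L$. It is Galois over $k$. By Hilbert's irreducibility theorem, there is a polynomial of degree $5h$ over $k$ whose Galois group over $L$ is the full symmetric group. Let $k'$ be generated by one root. There is no field strictly between $k$ and $k'$. Also $k'\not\subset\Omega$, since otherwise $\Omega$ would contain the splitting field. Hence:

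**(3.2)** *The degree $[k':k]$ is divisible by $h$, and $k'$ is linearly disjoint from $\Omega$ over $k$.*

The total degree is at most $2\cdot2h\cdot5h$.

From now on, $G\to H$ is an arbitrary surjection of finite groups, with $N$, $Z$, $X$, $E$ as in (1). We shall find an adelic point of $X_{k'}$ orthogonal to ${\rm Br}(X_{k'})$.

**(4)** Let $F$ be a number field containing $L$. Call a class in ${\rm Br}(Z_F)$ *cyclically constant* if, for every cyclic subgroup $C\subset N$, its pull-back to $({\rm SL}_n/C)_F$ comes from ${\rm Br}(F)$. In the notation of (1), this pull-back is restriction to the subgroup $C\times\Gamma_F$ of $E$.

Since $\sqrt{-1}\in F$, the extensions $F(\mu_{2^r})/F$ are cyclic. By results of Saltman [16], [17], the variety $({\rm SL}_n/C)_F$ is then retract rational. Its unramified Brauer group is therefore ${\rm Br}(F)$. Pull-backs of unramified classes are unramified, so:

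**(4.1)** *Every class in ${\rm Br}(X_F)$ is cyclically constant.*

We also need:

**(4.2)** *If a class in ${\rm Br}(Z_L)$ becomes cyclically constant over $Lk'$, it is cyclically constant.*

Let $C$ be cyclic of order $m$. We have $H^2(C,\mu)=0$ for the trivial action, and ${\rm Hom}(C,\mu)\simeq\mu_m$. This gives an exact sequence, functorial in $F$,
$$0\to{\rm Br}(F)\to H^2(C\times\Gamma_F,\mu)\to F^*/F^{*m}.$$
It thus suffices to show that an element of $L^*$ which has an $m$-th root in $Lk'$ has one in $L$. Such a root lies in $\Omega$, and $Lk'\cap\Omega=L$ by (3.2).

**(5)** We shall prove: *every $\beta'\in{\rm Br}(X_{k'})$ may be written*
$$\beta'=\gamma+\beta_{k'},$$
*where $\gamma\in{\rm Br}(k')$, $\beta\in{\rm Br}(Z)$, and $\beta_L$ is cyclically constant.* We do not claim that $\beta$ extends to $X$, and we shall not need it.

Put $\Omega'=\Omega k'$ and $\Gamma={\rm Gal}(\Omega/k)$. By (3.2), $\Gamma={\rm Gal}(\Omega'/k')$. Put $\overline E=G\times_H\Gamma$ and $E'=G\times_H\Gamma_{k'}$. Both $E$ and $E'$ map onto $\overline E$, with kernels $\Gamma_\Omega$ and $\Gamma_{\Omega'}$.

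The fields $\Omega$ and $\Omega'$ contain $\mu$, so they have cohomological dimension at most $1$. Moreover $H^1(\Omega,\mu)=0$, since $\Omega$ has no nontrivial abelian extension. Hence $H^q(\Gamma,\mu)=H^q(k,\mu)$ for all $q$. As $k$ is totally imaginary, we get
$$H^3(\Gamma,\mu)=0 .$$

Let $A=H^1(\Omega',\mu)$. The Hochschild–Serre spectral sequences for $\Gamma_{k'}\to\Gamma$ and $E'\to\overline E$ have only two nonzero rows. They give a commutative diagram with exact rows, in which the vertical maps are inflations:
$$
\begin{array}{ccccccc}
H^2(\Gamma,\mu)&\to&{\rm Br}(k')&\to&H^1(\Gamma,A)&\to&0\\
\downarrow&&\downarrow&&\downarrow\\
H^2(\overline E,\mu)&\to&H^2(E',\mu)&\xrightarrow{\ \delta\ }&H^1(\overline E,A).
\end{array}
$$
The group $N$ acts trivially on $A$. So we also have the exact sequence
$$0\to H^1(\Gamma,A)\to H^1(\overline E,A)\to{\rm Hom}(N,A).$$

Let $C\subset N$ be cyclic. By (4.1), the restriction of $\beta'$ to $C\times\Gamma_{Lk'}$ comes from ${\rm Br}(Lk')$. Since ${\rm Br}(\Omega')=0$, its restriction to $C\times\Gamma_{\Omega'}$ vanishes. By functoriality of $\delta$, the image of $\delta(\beta')$ in ${\rm Hom}(C,A)$ vanishes. This holds for all $C$, so $\delta(\beta')$ comes from $H^1(\Gamma,A)$.

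By the top row, there is $\gamma\in{\rm Br}(k')$ with $\delta(\beta'-\gamma)=0$. By the bottom row, $\beta'-\gamma$ is inflated from a class in $H^2(\overline E,\mu)$. Let $\beta\in H^2(E,\mu)={\rm Br}(Z)$ be the inflation of that class. Then $\beta_{k'}=\beta'-\gamma$. This lies in ${\rm Br}(X_{k'})$, so $\beta_L$ is cyclically constant by (4.1) and (4.2).

**(6)** By (3.1), for each place $v$ of $k$ the homomorphism $\Gamma_{k_v}\to H$ is unramified. Lifting the image of Frobenius, we lift it to an unramified homomorphism $\Gamma_{k_v}\to G$. At the archimedean places, which are complex, we take the trivial one. By (1) we obtain points $z_v\in Z(k_v)$ whose torsors are unramified.

Let $\beta\in{\rm Br}(Z)$. It comes from $H^2(G\times_H{\rm Gal}(M/k),\mu_m)$ for some $m$ and some finite Galois extension $M/k$ containing $L(\mu_m)$. If $v$ is unramified in $M$, then $\beta(z_v)$ comes from $H^2(\widehat{\bf Z},\mu_m)=0$. We may therefore define
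$$I(\beta)=\sum_v{\rm inv}_v\,\beta(z_v)\in{\bf Q}/{\bf Z}.$$

**(6.1)** *If $\beta_L$ is cyclically constant, then $h\,I(\beta)=0$.*

Let $u$ be a place of $L$ above $v$. View $z_v$ as a point of $({\rm SL}_n/N)(L_u)$. The associated $N$-torsor is unramified, so it comes from a cyclic subgroup $C\subset N$. Thus the point lifts to $({\rm SL}_n/C)(L_u)$. The pull-back of $\beta$ to $({\rm SL}_n/C)_L$ is constant, and its value is $\beta(z_0)\in{\rm Br}(L)$. Hence
$$h\,I(\beta)=\sum_v\sum_{u\mid v}[L_u:k_v]\,{\rm inv}_v\,\beta(z_v)=\sum_u{\rm inv}_u\,\beta(z_0)=0,$$
by the reciprocity law for $L$.

**(7)** For each place $w$ of $k'$ above $v$, let $z_w\in Z(k'_w)$ be the image of $z_v$. Let $\beta'\in{\rm Br}(X_{k'})$, and write $\beta'=\gamma+\beta_{k'}$ as in (5). The reciprocity law for $\gamma$, with (3.2) and (6.1), gives
$$\sum_w{\rm inv}_w\,\beta'(z_w)=[k':k]\,I(\beta)=0 .$$
So $(z_w)$ is orthogonal to ${\rm Br}(X_{k'})$. If $N$ is solvable, the Lemma, applied over $k'$, gives a proper solution. This proves Theorem 1. ∎

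## 2. Corollaries

*Proof of Theorem 2.* Let $\nu(G)\le B$. The group $\overline G=G/R(G)$ has no nontrivial solvable normal subgroup. Its socle $T$ is thus a product of nonabelian simple groups, with trivial centralizer. We have $|T|\le B$, and $\overline G$ embeds in ${\rm Aut}(T)$. Hence $|\overline G|\le B!$.

Let $H$ be the product of all groups of order at most $B!$, taken up to isomorphism. Embed $H$ in a symmetric group and realize the latter over ${\bf Q}$. This gives a Galois extension $L/k$ of number fields with group $H$. Let $k'$ be as in Theorem 1. It depends only on $B$.

Choose a surjection $H\to\overline G$. The fibre product $G\times_{\overline G}H$ maps onto $H$ with solvable kernel $R(G)$, so it is a Galois group over $k'$. The group $G$ is one of its quotients. ∎

*Remarks and corollaries.*

(1) The conclusion of Theorem 1 persists over every finite extension $k''/k'$ linearly disjoint from $Lk'$. Indeed $Z$ has a $k''$-point, and the Lemma applies.

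(2) A surjection $G\to H$ whose kernel lies in the Frattini subgroup of $G$ has nilpotent kernel. Thus *for every finite group $H$, all finite Frattini covers of $H$ are realized above one and the same $H$-extension of number fields.* This includes the groups at all levels of Fried's modular towers [4]. Fried conjectures that, over a fixed number field, those groups do not all have regular realizations with a bounded number of branch points.

(3) Steps (3) to (7) of Section 1 use solvability and (D) only in the final appeal to the Lemma. They show that *no embedding problem over $Lk'/k'$, whatever its kernel, has a Brauer–Manin obstruction.* For abelian kernels, [1] may be used in place of (D).

## Appendix

The field of Theorem 1 is totally imaginary and has degree divisible by $|H|$. In this appendix I address the question:

*Can one control the field, if the $H$-extension is allowed to vary with $G$?*

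Call a geometrically connected Galois cover $Y\to{\bf P}^1_k$ *good* if all its branch points are $k$-rational and some unramified $k$-point has a totally split fibre. We shall specialize good covers by the fibration method.

The use of additive combinatorics in that method is not new; see [8] and the references there. For $k={\bf Q}$, Proposition A.2 below also follows from (D) and [9, Thm. 9.28], which rests on [13]. Over a general number field I use instead the following theorem of Kai, Mimura, Munemasa, Seki and Yoshino [11, Thm. 1.4]. Let $\|\cdot\|$ be the maximum norm on $O_k$ for some integral basis.

**(C)** *Let $\mathcal A$ be a set of prime elements of $O_k$ of positive upper density among all prime elements, counted in balls for $\|\cdot\|$. For every finite set $\Sigma\subset O_k$, there exist $\alpha\in O_k$ and an integer $d>0$ such that $\alpha+d\Sigma\subset\mathcal A$.*

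**Proposition A.1.** *Let $a_1,\dots,a_r\in O_k$. Let $S$ be a finite set of places of $k$, $M/k$ a finite Galois extension, $\mathcal H\subset k$ a Hilbert set and $R>0$ an integer. There exists $t\in\mathcal H$, distinct from the $a_i$, such that:*

(i) $|t|_v>R$ *for every place $v\in S$ which is not complex;*

(ii) *every finite place $v$ with $v(t-a_i)>0$ for some $i$ splits totally in $M$.*

*Proof.* Choose a nonzero ideal $\mathfrak m$ whose elements $x$ satisfy $|x|_v<1/R$ at all finite $v\in S$. Choose a connected Galois étale cover $V$ of an open set $U_0\subset{\bf A}^1_k$ such that $t\in\mathcal H$ whenever the fibre $V_t$ is connected. Enlarge $M$ so that it contains the ray class field of modulus $\mathfrak m\infty$ and the field of constants of $V$. Let $V'$ be a component of $V_M$. It is geometrically connected, and Galois over $U_{0,M}$ with some group $\Delta$.

By Hilbert's irreducibility theorem there are rational integers $b_\sigma$ in $U_0$, for $\sigma\in\Delta$, such that the fibres $V'_{b_\sigma}$ are given by linearly disjoint field extensions of $M$. Let $\mathcal Q$ be the set of primes of $M$, unramified and of degree one over ${\bf Q}$, whose Frobenius in the fibre at $b_\sigma$ is conjugate to $\sigma$ for every $\sigma$. By Chebotarev's theorem it has positive density. Remove finitely many primes, so that at each remaining one the cover $V'$ has good étale reduction in a neighbourhood of every $b_\sigma$.

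The primes of $k$ below $\mathcal Q$ split totally in $M$. Each therefore has a totally positive generator $\pi\equiv1\pmod{\mathfrak m}$. Put $e=[k:{\bf Q}]$. After multiplying by a unit subject to the same conditions, we may assume $\|\pi\|\ll N(\pi)^{1/e}$. Let $\mathcal A$ consist of exactly one such generator for each of these primes.

The ball of radius $x$ contains $\gg x^e/\log x$ elements of $\mathcal A$. On the other hand, an ideal of norm $q$ has $O((1+\log(cx^e/q))^{e-1})$ generators in that ball, for a constant $c$, and none if $q>cx^e$. Summing over dyadic ranges of $q$, we find that the ball contains $O(x^e/\log x)$ prime elements. So (C) applies to $\mathcal A$.

Take $\Sigma=\{0,1,-R\}\cup\{-a_i\}\cup\{-b_\sigma\}$, and put $t=\alpha/d$. Both $\alpha$ and $\alpha+d$ are congruent to $1$ modulo $\mathfrak m$, so $d\in\mathfrak m$. This gives (i) at the finite places. At the real places (i) holds because $\alpha-Rd$ is totally positive. The equality $t-a_i=(\alpha-a_id)/d$ shows that $t\ne a_i$, and gives (ii).

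Finally, the prime $(\alpha-b_\sigma d)$ does not divide $d$. Otherwise it would be generated by both $\alpha$ and $\alpha+d$, contrary to the choice of $\mathcal A$. Hence $t\equiv b_\sigma$ modulo a prime in $\mathcal Q$. At that prime the Frobenius of $V'_t$ is conjugate to $\sigma$. The image of $\Gamma_M$ in $\Delta$ thus meets every conjugacy class, so $V'_t$ is connected. Since $V'_t$ maps onto $V_t$, we have $t\in\mathcal H$. ∎

**Proposition A.2.** *Let $k$ be a number field over which $H$ has a good cover. Let $G$ be a finite group with a solvable normal subgroup $N$ such that $G/N$ is a quotient of a power of $H$. Then $G$ is the Galois group of an extension of $k$ in which any given finite set of places splits totally.*

*Proof.* Move the split point to $\infty$. Covers of ${\bf P}^1_{\bar k}$ with disjoint branch loci are linearly disjoint. So a fibre product of suitable translates of the cover is a good cover with group $H^m$. Quotients of good covers are good. We may therefore assume $G/N=H$.

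After scaling, the cover $Y$ is étale over $U={\bf P}^1_k\setminus\{a_1,\dots,a_r\}$, with $a_i\in O_k$ and $r\ge1$. Let $W$ be a smooth projective $H$-equivariant compactification of ${\rm SL}_n/N$. Put
$$Z=(Y_U\times_k{\rm SL}_n)/G,\qquad X=(Y_U\times_kW)/H .$$
The morphism $X\to U$ is smooth and projective. Its geometric fibres are unirational, hence simply connected. The fibres $Z_t\subset X_t$ are the varieties of Section 1 (1), for the torsors $Y_t$. Let $z_\infty\in Z_\infty(k)$ correspond to the trivial $G$-torsor.

*Brauer classes.* Let $\eta$ be the generic point of $U$. The group ${\rm Br}(X_\eta)$ is finite modulo ${\rm Br}(k(\eta))$. The residue of one of its elements along a closed fibre $X_m$, for $m\in U$, lies in $H^1(X_m,{\bf Q}/{\bf Z})=H^1(k(m),{\bf Q}/{\bf Z})$. By Faddeev's exact sequence, these residues are those of a class in ${\rm Br}(k(\eta))$, since the residue at the rational point $a_1$ is at our disposal.

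By purity, there is thus a finite set $\mathcal B\subset{\rm Br}(X)$ which generates ${\rm Br}(X_\eta)$ modulo ${\rm Br}(k(\eta))$. Subtracting constants, we may assume $\beta(z_\infty)=0$ for all $\beta\in\mathcal B$. By Harari's specialization theorem ([6, Thm. 2.3.1], [9, Prop. 4.1]), there is a Hilbert set $\mathcal H$ such that, for $t\in\mathcal H$, the set $\mathcal B$ generates ${\rm Br}(X_t)$ modulo ${\rm Br}(k)$. We may also require $Y_t$ to be connected for $t\in\mathcal H$.

*Points near the $a_i$.* The fraction field of the strict henselization of ${\bf P}^1_k$ at $a_i$ has absolute Galois group $\widehat{\bf Z}$ and trivial Brauer group. Over this field $Y$ lifts to a $G$-torsor. So $Z_\eta$ has a point over it, and $\mathcal B$ vanishes at that point. Passing to a finite stage, we find a finite Galois extension $M/k$ and, for each $i$:

- an étale map $C_i\to{\bf A}^1_M$, with a point $c_i\in C_i(M)$ above $a_i$;
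- a morphism $s_i:C_i\setminus\{c_i\}\to Z$ over $U$, with $s_i^*\beta=0$ for all $\beta\in\mathcal B$.

*Choice of $t$.* Let $S$ be a finite set of places containing the given ones and the archimedean ones. Let $\mathcal U$ be the complement of the sections $a_i$ in ${\bf P}^1_{O_{k,S}}$. For $S$ large enough, $Y_U$ extends to an $H$-torsor over $\mathcal U$, and $X$ extends to a proper $\mathcal U$-scheme to which the classes in $\mathcal B$ extend. We may also assume that the $(C_i,c_i)$ extend to pointed étale covers of open sets of the affine line over $O_{M,S}$, in the sense that the maps to the affine line remain étale and the $c_i$ extend to sections.

For $v\in S$, the map $Z(k_v)\to U(k_v)$ is open. Hence there is $R$ with the following property. If $v$ is complex or $|t|_v>R$, then $Z_t(k_v)$ contains a point $z_v$ with trivial $G$-torsor at which $\mathcal B$ vanishes. Choose $t$ by Proposition A.1, and choose such points $z_v$ for $v\in S$.

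Let $v\notin S$. If $t\in\mathcal U(O_v)$, then $Y_t$ is unramified at $v$ and so lifts to a $G$-torsor over $k_v$. This gives $z_v\in Z_t(k_v)$, and $\beta(z_v)\in{\rm Br}(O_v)=0$ for $\beta\in\mathcal B$. Otherwise $v(t-a_i)>0$ for some $i$, and $M$ embeds in $k_v$. By Hensel's lemma, $t$ lifts to a $k_v$-point of $C_i\setminus\{c_i\}$. Its image $z_v$ under $s_i$ again satisfies $\beta(z_v)=0$.

The family $(z_v)$ is thus orthogonal to ${\rm Br}(X_t)$. The Lemma of Section 1 concludes the proof. ∎

Recall that a field $F$ is *large* if every $F$-variety with an $F((x))$-point has an $F$-point. The next proposition is Harbater's construction [7], with the branch points kept in view, followed by the specialization argument of [2, §2].

**Proposition A.3.** *Let $H$ be generated by involutions, and let $F$ be a large field algebraic over ${\bf Q}$. Then $H$ has a good cover over some number field contained in $F$.*

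*Proof.* Let $h_1,\dots,h_s$ be involutions generating $H$. Blow up $s$ rational points in the special fibre of ${\bf P}^1_{{\bf Q}[[x]]}$. The special fibre becomes a comb with $s$ teeth.

On the handle take the trivial $H$-torsor. On the $i$-th tooth choose a coordinate $u$ with the node at $u=\infty$, and take the cover induced from $\langle h_i\rangle$ by $y^2=1-1/u$. Glue along the split fibres over the nodes. We obtain a geometrically connected and reduced $H$-cover of the comb. It is tamely ramified over two rational points on each tooth, and étale elsewhere.

Extend these $2s$ points, and one smooth rational point of the handle, to sections over ${\bf Q}[[x]]$. By the deformation theory of tame covers and the existence theorem [5], the cover extends over ${\bf Q}[[x]]$, with branching along the first $2s$ sections. Its generic fibre is geometrically connected, and it splits over the last section by Hensel's lemma. So it is a good cover over ${\bf Q}((x))$.

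This cover spreads out over a finitely generated ${\bf Q}$-subalgebra of ${\bf Q}((x))$. After localization, all its fibres are good. The spectrum of the algebra has an $F((x))$-point, hence an $F$-point, and that point is defined over a number field contained in $F$. ∎

*Proof of Theorem 3.* Let $H$ be the product of the groups in $\mathcal S$. It is generated by involutions, by the Feit–Thompson theorem. For $G\in\mathcal C$, the group $G/R(G)$ is a quotient of a power of $H$. By Propositions A.2 and A.3, every large field $F$ algebraic over ${\bf Q}$ contains a number field over which all groups in $\mathcal C$ are Galois groups, with totally split real places.

For a prime $\ell$, the fixed field of a pro-$\ell$ Sylow subgroup of $\Gamma_{\bf Q}$ is large [2, Introduction]. It provides a number field of degree prime to $\ell$. Take one such field, and then one more for each prime dividing its degree. This proves (i). The field of all totally real algebraic numbers is large [14], which proves (ii). ∎

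Here is one case where the field is explicit. Let $p\ge5$ be prime. Over ${\bf Q}(\mu_p)$, the $p$-torsion of the curve $y^2=x(x+1)(x+\lambda)$ defines a geometrically connected ${\rm SL}_2({\bf F}_p)$-cover of the $\lambda$-line, branched at $0,1,\infty$. Put $\lambda=16w^p$. The pull-back remains geometrically connected, because the group is perfect.

At $w=0$ we have a Tate curve whose parameter $w^{2p}(1+\cdots)$ is a $p$-th power. So the pull-back is unramified and totally split there. Its branch points are among $\infty$ and the roots of $16w^p=1$. By Proposition A.2, *every extension of a power of ${\rm SL}_2({\bf F}_p)$ or ${\rm PSL}_2({\bf F}_p)$ by a finite solvable group is a Galois group over ${\bf Q}(\mu_p,2^{1/p})$.*

I do not know whether the field in Theorem 2 can be made to depend only on the set of nonabelian composition factors, without their multiplicities.
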